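\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\eps{\varepsilon}
\def\cF{\mathcal{F}}
\def\NC{\mathsf{NC}}
\def\poly{\mathrm{poly}}
\def\capa{\mathrm{cap}}
\def\one{\mathbf{1}}
\newcommand{\ket}[1]{|#1\rangle}

\title{Preparing Planar Dimer and Ising States in Polylogarithmic Depth\\ via Loop-Erased Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A probability distribution defines a quantum state whose amplitudes are the square roots of its probabilities. Rokhsar--Kivelson dimer states and the projected entangled pair states of the Ising model have this form. Existing proofs that such two-dimensional states have shallow circuits rely on a spectral gap or on special symmetries, and leave out the critical Ising state.

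We show that quantum circuits of polynomial size and polylogarithmic depth prepare the dimer state of every weighted planar bipartite graph, and the Ising state of every planar ferromagnet in zero field. The error is inverse polynomial in norm. There is no assumption on the temperature, the degrees or the decay of correlations.

The main step is a parallel evaluation of Wilson's algorithm that returns the same tree as the sequential algorithm on the same random walks. The randomness left over is then explicit, and can be erased coherently.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $X$ be a random variable taking finitely many values, written as bit strings. Its \emph{quantum sample}, or square-root state, is
\begin{equation}\label{eq:qsample}
\ket{X}:=\sum_x\sqrt{\P(X=x)}\,\ket{x}.
\end{equation}
When $X$ follows a Gibbs measure with local interactions, $\ket X$ is a projected entangled pair state (PEPS) and a ground state of a local Hamiltonian \cite{RK,VWPC}. A critical Gibbs measure gives a quantum state with power-law correlations. These are among the simplest examples of critical quantum matter in two dimensions.

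How deep must a circuit be to prepare such a state? Polylogarithmic depth suffices for a PEPS joined to a product state by a uniformly gapped path \cite{GMC}. Critical states admit no such path. Swingle, McGreevy and Xu \cite{SMX} proposed that critical square-root states are shallow as well, with the two-dimensional Ising state as their main example. To our knowledge, a polylogarithmic depth bound with small global error has remained open for that state.

A fast classical sampler does not answer the question. Run in superposition, a sampler leaves its seed entangled with its output, and discarding the seed destroys \eqref{eq:qsample}. A general way to erase the seed would put statistical zero knowledge in quantum polynomial time \cite{ATS}.

We prove the depth bound for all planar ferromagnets and all planar bipartite dimer models. The proof has two parts.
\begin{itemize}
\item[$(i)$] Wilson's algorithm \cite{Wil} splits a family of random walks, bijectively, into a random tree and a family of loops that are independent given the tree. We show that this bijection can be evaluated in polylogarithmic depth when the walks start at random points.
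\item[$(ii)$] Known couplings lead from trees to dimers, and from dimers to spins. We arrange them so that both conditional laws in each coupling are simple. Each coupling then converts one quantum sample into the next.
\end{itemize}

\subsection{Wilson's algorithm and the associated circuit}\label{sec:wilson}

Let $P$ be the transition matrix of a Markov chain on $V\cup\{\rho\}$, where $|V|=n$ and $\rho$ is absorbing. Let $\tau$ be an integer that bounds the expected time to reach $\rho$ from every state. An \emph{arborescence} is a map $T:V\to V\cup\{\rho\}$ whose iterates take every vertex to $\rho$. We consider the law
\begin{equation}\label{eq:pi}
\pi(T)\propto\prod_{v\in V}P(v,T(v)).
\end{equation}

Take starting points $v_1,v_2,\dots$, and independent walks $X^1,X^2,\dots$ that run from these points to $\rho$. Put $T_0=\{\rho\}$. Stop $X^j$ when it hits $T_{j-1}$, erase its loops in chronological order, and add the resulting \emph{branch} to $T_{j-1}$ to get $T_j$. Wilson's theorem states that, for any fixed sequence of starting points covering $V$, the final tree has law $\pi$. The same holds with a set of absorbing states in place of $\rho$.

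The quantum sample of the walks is easy to prepare. So is that of the erased loops, given the tree. What remains is to compute the tree from the walks, although each branch depends on all the earlier ones. We process the walks in batches of slowly increasing size, and prove that each batch breaks into non-interacting groups of logarithmic size.

\subsection{Planar dimer and Ising models}

\paragraph{Dimer model.} Let $G$ be a planar bipartite multigraph with positive rational edge weights $\nu_e$ and at least one perfect matching. The dimer state is
\begin{equation}\label{eq:dimer}
\ket{\mathrm{Dim}_{G,\nu}}\propto\sum_{M}\Big(\prod_{e\in M}\nu_e\Big)^{1/2}\ket M,
\end{equation}
where $M$ ranges over perfect matchings and there is one qubit per edge. With unit weights on the square or hexagonal lattice, this is the Rokhsar--Kivelson state \cite{RK}.

\paragraph{Ising model.} Let $\Gamma=(U,E)$ be a planar graph with couplings $J_e>0$, specified by the rational numbers $y_e=e^{-2J_e}$. The Ising state is
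\begin{equation}\label{eq:ising}
\ket{\mathrm{Is}_{\Gamma,J}}\propto\sum_{\sigma\in\{\pm1\}^U}\exp\Big(\frac12\sum_{e=uv}J_e\sigma_u\sigma_v\Big)\ket\sigma .
\end{equation}
On the square lattice it is the PEPS of \cite{VWPC}, which is critical at $y_e=\sqrt2-1$.

\subsection{Contributions}

\paragraph{A general scheme for arborescences.} Theorem~\ref{thm:wilson} evaluates Wilson's algorithm in parallel, path by path. Theorem~\ref{thm:arb} deduces a shallow circuit for the quantum sample of \eqref{eq:pi}, for any chain with polynomial $\tau$. The chain need not be reversible or planar.

\paragraph{Dimer states.} Theorem~\ref{thm:dimer} prepares \eqref{eq:dimer} in polylogarithmic depth, for all planar bipartite graphs and all weights. Every ancilla is returned to zero.

\paragraph{Ising states.} Theorem~\ref{thm:ising} prepares \eqref{eq:ising} in polylogarithmic depth, for all planar graphs and all ferromagnetic couplings. This includes the critical square lattice.

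\begin{remark}[Scope]
Our circuits use polynomially many ancillas, and gates between arbitrary pairs of qubits. They do not have the local, scale-invariant form sought in \cite{SMX}, and we do not optimize the exponents. We make no claim about non-bipartite dimer models, bulk magnetic fields or three-dimensional Ising models.
\end{remark}

\subsection{Notations}

Quantum circuits consist of arbitrary one- and two-qubit gates. A circuit $\mathsf U$ \emph{prepares $\ket\psi$ with error $\eps$} if $\|\mathsf U\ket0-\ket\psi\otimes\ket0\|\le\eps$, where the last factor holds the ancillas. We take $\eps\in(0,1)$ to be rational.

We write $N$ for a common bound on the bit length of the input and on $1/\eps$, and also on $\tau$ when the input is a Markov chain. A circuit is \emph{shallow} if it has size $\poly(N)$ and depth $\poly(\log N)$. A function is computed \emph{in $\NC$} if it has a shallow Boolean circuit. This holds for rational arithmetic, sorting, prefix sums, transitive closure, spanning forests and the solution of linear systems \cite{KR}. We identify a tree with its vertex set when convenient.

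\section{Further related work}

Polynomial-depth circuits for our states are known. For planar dimers, one can generate the edges one at a time from their conditional probabilities \cite{GR}, which are ratios of Kasteleyn determinants \cite{Kas}. Aharonov and Ta-Shma \cite{ATS} prepare quantum samples along slowly varying sequences of rapidly mixing Markov chains, and treat bipartite perfect matchings in this way.

The closest rigorous result on depth is that of Ge, Moln\'ar and Cirac \cite{GMC}, under the gap assumption mentioned above. The recent survey \cite{Sur} describes this approach and points out the difficulty caused by critical PEPS. Sequential circuits generate a subclass of PEPS in depth linear in the side of the lattice \cite{WMC}. In one dimension, matrix product states have circuits of logarithmic depth \cite{MSWC}. The two-dimensional circuits of \cite{SMX} come from tensor renormalization, and their accuracy depends on a truncation of the bond dimension.

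Spanning trees of an \emph{undirected} graph are a special case. Up to signs, their quantum sample is a free-fermion state, for which dedicated circuits exist \cite{BFF}; see also \cite{HTS}. Through Temperley's bijection this covers the uniform dimer model on certain square-lattice regions. General dimer models lead to non-reversible chains, where this description is not available. Anari, Hu, Saberi and Schild \cite{AHSS} sample arborescences classically in polylogarithmic parallel time. They use the first-entrance edges of a walk, and do not address the erasure of that walk.

We borrow several tools. The analysis of the batches rests on an intersection inequality of Lyons, Peres and Schramm \cite{LPS} and on backwards analysis \cite{Sei}. Processing a random order by prefixes is familiar from parallel greedy algorithms \cite{BFS}. The passage from dimers to trees is the T-graph correspondence of Kenyon and Sheffield \cite{KS}, which we rederive in combinatorial form. We perturb the weights at random, as in smoothed analysis \cite{ST}. The passage from dimers to two Ising models is the bosonization of Dub\'edat \cite{Dub} and of Boutillier and de Tili\`ere \cite{BdT}, followed by the couplings of Grimmett and Janson \cite{GJ} and of Edwards and Sokal \cite{ES}.

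\section{General preparation scheme}\label{sec:general}

Fix an integer $r\ge1$, and set $m=nr$ and $H=2\tau r$. Let $v_1,\dots,v_m$ be independent and uniform in $V$, and let $v_{m+1},\dots,v_{m+n}$ be a fixed enumeration of $V$. Run Wilson's algorithm from these points, and call its output $T$. Then $T$ has law $\pi$ and is independent of $\mathbf v=(v_j)_{j\le m+n}$. Let $\mathbf X$ record the first $H$ steps of each of the $m+n$ walks.

\begin{theorem}\label{thm:wilson}
There is a Boolean circuit of size $\poly(n,\tau,r)$ and depth $\poly(r,\log(n\tau))$ such that the following holds with probability at least $1-6m2^{-r}$. Every walk reaches $\rho$ within $H$ steps, and the circuit outputs $T$ on input $\mathbf X$.
\end{theorem}

The circuit is very simple. Suppose that $T_k$ is known, and take the next $b$ walks, with $b$ smaller than $k$ by a polylogarithmic factor. Join two of them if they have a vertex in common before hitting $T_k$. Then run Wilson's algorithm in all connected components simultaneously. The content of the theorem is that, for every chain, all components have at most $r$ walks with high probability. The proof is in Appendix~\ref{app:wilson}.

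Wilson's algorithm erases one loop $\ell_v$, possibly trivial, at each vertex $v$. It also ignores the \emph{tail} $\zeta_j$ of each walk, meaning the part after it hits $T_{j-1}$. Let $\mathbf L$ record the first $H$ steps of each loop and each tail. Algorithm~\ref{alg:general} trades the walks for $(\mathbf v,T,\mathbf L)$, and then removes $\mathbf L$ and $\mathbf v$.

\begin{algorithm}[ht]
\caption{General preparation scheme}\label{alg:general}
\textbf{Input:} Transition matrix $P$, parameters $(\tau,r)$.
\begin{algorithmic}[1]
\State Prepare $\ket{\mathbf X}$.
\State Compute $(\mathbf v,T,\mathbf L)$ from $\mathbf X$, using Theorem~\ref{thm:wilson}.
\State Erase $\mathbf X$, by inverting the circuit that assembles $\mathbf X$ from $(\mathbf v,T,\mathbf L)$.
\State Erase $\mathbf L$, by inverting the circuit that prepares $\mathbf L$ given $(\mathbf v,T)$.
\State Erase $\mathbf v$, by inverting the circuit that prepares $\ket{\mathbf v}$.
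\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:arb}
Let $P$ have rational entries. For a suitable $r=O(\log(n/\eps))$, Algorithm~\ref{alg:general} is a shallow circuit that prepares $\sum_T\sqrt{\pi(T)}\ket T$ with error $\eps$. The circuit can be constructed from $(P,\tau,\eps)$ in time $\poly(N)$.
\end{theorem}

We prove this in Appendix~\ref{app:arb}.

\section{Main results: Dimer model}\label{sec:dimer}

\subsection{General setting}\label{sec:setting}

A standard reduction, given in Appendix~\ref{app:normal}, lets us assume the following. The graph $G=(B\cup W,E)$ is simple and $2$-connected. Every black vertex $b\in B$ has degree $2$ or $3$, and some $b_0\in B$ of degree $2$ lies on the outer face. Finally, $G-b_0-w$ has a perfect matching for every white vertex $w\in W$.

By Kasteleyn's theorem \cite{Kas,Ken}, the edges can be given signs such that
\begin{equation}\label{eq:kast}
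\text{a cycle of length $2k$ enclosing $l$ vertices has sign product }(-1)^{k+l+1}.
\end{equation}
The signed matrix $K(b,w)=\pm\nu_{bw}$ then satisfies $|\det K|=\sum_M\prod_{e\in M}\nu_e$.

Let $G^+$ be $G$ together with a new white vertex $w_0$, drawn in the outer face and joined only to $b_0$. Put $K(b_0,w_0)=1$. The symbol $K^{-1}$ always refers to the square matrix indexed by $B\times W$. Define
\begin{equation}\label{eq:g}
g(w_0)=1,\qquad g(w)=-K^{-1}(w,b_0)\ \ (w\in W),\qquad \varphi(bw)=K(b,w)g(w).
\end{equation}
The numbers $\varphi(e)$ sum to zero over the edges at each black vertex of $G^+$.

Assume for now that $g$ has no zeros. At a black vertex of degree $3$ in $G^+$, two edges $e_1,e_2$ then have the same sign of $\varphi$. We call them \emph{minor}, and call the corner between them \emph{special}. The third edge $e_3$ is \emph{major}, and $|\varphi(e_3)|=|\varphi(e_1)|+|\varphi(e_2)|$. Lemma~\ref{lem:corner} shows that each bounded face contains exactly one special corner.

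This defines a Markov chain $P$ on the faces, absorbed at the outer face. From a bounded face, look at its special corner. Cross $e_1$ with probability $|\varphi(e_2)/\varphi(e_3)|$, and cross $e_2$ otherwise.

\subsection{Preparation algorithm and guarantees}

The arborescences of $P$ encode the perfect matchings of $G$. To apply Theorem~\ref{thm:arb} we need $P$ to be absorbed in polynomial time. We ensure this by changing the weights slightly.

\begin{algorithm}[ht]
\caption{Preparation of the dimer state}\label{alg:dimer}
\textbf{Input:} Weighted graph $(G,\nu)$ as in Section~\ref{sec:setting}, error $\eps$.
\begin{algorithmic}[1]
\State (Classical.) Perturb $\nu$ at random until the conclusion of Lemma~\ref{lem:smooth} holds, and compute $P$.
\State Prepare the arborescence state of $P$ by Algorithm~\ref{alg:general}.
\State Convert it into the state of the dual spanning tree of $G^+$.
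\State Convert that state into the state of the perfect matching contained in the tree.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:dimer}
Let $G$ be any planar bipartite multigraph that has a perfect matching, with positive rational weights $\nu$. There is a circuit of size $\poly(N)$ and depth $\poly(\log N)$ that prepares $\ket{\mathrm{Dim}_{G,\nu}}$ with error $\eps$. A classical randomized algorithm finds such a circuit in expected time $\poly(N)$.
\end{theorem}

The polynomials are universal. The proof is in Appendix~\ref{app:dimer}.

\section{Main results: Ising model}\label{sec:ising}

The dimer model associated with an Ising model describes two independent spin configurations. Accordingly, our circuit produces two unentangled copies of the state.

\begin{theorem}\label{thm:ising}
Let $\Gamma$ be any planar graph, with rational parameters $y_e\in(0,1)$. There is a circuit of size $\poly(N)$ and depth $\poly(\log N)$ that prepares $\ket{\mathrm{Is}_{\Gamma,J}}\otimes\ket{\mathrm{Is}_{\Gamma,J}}$ with error $\eps$. A classical randomized algorithm finds such a circuit in expected time $\poly(N)$.
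\end{theorem}

Discarding one copy leaves a state within trace distance $\eps$ of the pure state \eqref{eq:ising}. The proof is in Appendix~\ref{app:ising}.

\begin{remark}[The critical point]
Multiplying each $y_e$ by a factor in $[e^{-\delta},e^{\delta}]$ changes each amplitude by a factor in $[e^{-\delta|E|},e^{\delta|E|}]$. Irrational parameters can therefore be rounded. In particular, the critical state on the $L\times L$ grid is prepared in depth $\poly(\log(L/\eps))$.
\end{remark}

\begin{remark}[Depth and geometry]
In a circuit of depth $d$, an output qubit is correlated with at most $4^d$ others. When the couplings are so strong that all pairs of spins have correlation at least $1/2$, small error therefore requires $d=\Omega(\log|U|)$. So the depth in Theorem~\ref{thm:ising} is optimal up to the exponent of the logarithm. If measurements and classical feed-forward are allowed, our circuits can be run with nearest-neighbor gates on a two-dimensional array of polynomial size, at a constant cost in depth \cite{Ros}.
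\end{remark}

\appendix

\section{Technical preliminaries}

\subsection{Attaching and erasing random variables}

Let $X,Y$ be jointly distributed. We say that $Y$ can be \emph{attached} to $X$ with error $\delta$ if a shallow circuit maps $\ket X\ket0$ to within $\delta$ of $\ket{X,Y}\ket0$. The inverse circuit \emph{erases} $Y$ with the same error. Errors add under composition. Consequently:
\begin{equation}\label{eq:convert}
\text{if each of $X,Y$ can be attached to the other, a shallow circuit converts $\ket X$ into $\ket Y$.}
\end{equation}

\begin{lemma}\label{lem:attach}
Let $\delta\ge1/\poly(N)$.
\begin{enumerate}
\item[(a)] If $f$ is computed in $\NC$, then $Y$ can be attached to $X$ with error $\sqrt{2\,\P(Y\ne f(X))}$.
\item[(b)] Suppose that $Y$ consists of $\poly(N)$ variables that are independent given $X$. Suppose that each takes $\poly(N)$ values, with conditional probabilities computed from $X$ in $\NC$. Then $Y$ can be attached to $X$ with error $\delta$.
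\item[(c)] Suppose that $Y$ consists of $\poly(N)$ paths that are independent given $X$. Suppose that each is a Markov chain on $\poly(N)$ states run for $\poly(N)$ steps, with initial state and transition matrix computed from $X$ in $\NC$. Then $Y$ can be attached to $X$ with error $\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Evaluate $f$ reversibly, copy the result, and undo the evaluation \cite{Ben}. Fan-out is implemented by trees of CNOT gates. The resulting state $\ket{X,f(X)}$ has inner product with $\ket{X,Y}$ equal to
\[
\sum_x\sqrt{\P(X=x)\,\P(X=x,Y=f(x))}\ \ge\ \P(Y=f(X)).
\]

(b) Treat the variables in parallel, and generate the $O(\log N)$ bits of each one in order, as in \cite{GR}. For each bit, compute its conditional probability and round it to $O(\log N)$ digits. Look up the corresponding angle in a table, apply $O(\log N)$ controlled rotations, and undo the computation. With enough digits, the rounding errors sum to at most $\delta$.

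(c) For each path, each time $t$ and each state $u$, use (b) to attach an independent variable giving the successor of $u$ at time $t$. The paths are computed from this table in $\NC$, by composing maps along a balanced binary tree. Attach them by (a). Given $X$ and the paths, the entries of the table are still independent. Those that were used are determined, and the others keep their original laws. So the table can be erased by (b).
\end{proof}

\subsection{Supporting lemmas}

The first lemma is the one nontrivial fact about loop erasure that we use besides Wilson's theorem.

\begin{lemma}[Lemma 1.2 and Remark 1.3 in \cite{LPS}]\label{lem:lps}
Let $X,Y$ be independent transient Markov chains with the same transition probabilities and arbitrary initial states, possibly killed on leaving a given set. Then
\[
\P(\text{the loop erasure of $X$ meets $Y$})\ge2^{-8}\,\P(\text{$X$ meets $Y$}).
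\]
\end{lemma}

The second is a standard tail bound of Khas'minskii type.

\begin{lemma}\label{lem:tail}
Let $(S_t)_{t\ge0}$ be nondecreasing and adapted to $(\cF_t)$, and let $a>0$. Suppose that $0\le S_0\le a$, and that $S_{t+1}-S_t\le a$ and $\E[S_\infty-S_t\mid\cF_t]\le a$ for all $t$. Then $\P(S_\infty>3ar)\le2^{-r}$ for all integers $r\ge1$.
\end{lemma}

\begin{proof}
Put $t_0=0$, and for $i\ge1$ let $t_i$ be the first time that $S_t>3ai$. If $t_i<\infty$, then $S_{t_i}\le3ai+a$. So $t_{i+1}<\infty$ requires $S_\infty-S_{t_i}>2a$. By Markov's inequality, this has probability at most $1/2$ given $\cF_{t_i}$.
\end{proof}

\section{Proofs for the general preparation scheme}

\subsection{Proof of Theorem~\ref{thm:wilson}}\label{app:wilson}

Let $\cF_j$ be generated by the first $j$ walks, including their starting points. For a set $A\ni\rho$ and a walk $Y$, let $R_A(Y)$ be the set of vertices that $Y$ visits strictly before hitting $A$.

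Let $Y$ start at $x\in V$, and let $X$ be an independent walk from a uniform point of $V$. Define
\begin{align*}
q(x,A)&=\P\big(R_A(Y)\cap R_A(X)\ne\emptyset\big),\\
p(x,A)&=\P\big(R_A(Y)\text{ meets the loop erasure of $X$ stopped at $A$}\big).
\end{align*}
Lemma~\ref{lem:lps}, applied to the chains killed at $A$, gives
\begin{equation}\label{eq:pq}
q(x,A)\le2^8\,p(x,A).
\end{equation}
Also, $q(x,A)$ is nonincreasing in $A$. Set $a=1+\log m$ and $Q=768\,ar$.

\subsubsection*{Walks rarely meet before reaching the tree}

\begin{lemma}\label{lem:meet}
With probability at least $1-n2^{-r}$, we have $q(x,T_k)\le Q/(k+1)$ for all $x\in V$ and all $0\le k<m$.
\end{lemma}

\begin{proof}
Fix $x$. Let $Y$ be a walk from $x$, independent of everything else, and let $\theta_j$ be the time at which it hits $T_j$. For $j<m$,
\[
\P(\theta_{j+1}<\theta_j\mid\cF_j)=p(x,T_j).
\]

Fix $s\le j$ and condition on $\cF_s$. The rest of the process is Wilson's algorithm with absorbing set $T_s$. Hence the final tree $T$ is conditionally independent of $v_{s+1},\dots,v_m$. Condition on $T$ and $Y$ as well. The points $v_{s+1},\dots,v_{j+1}$ remain exchangeable, and $T_{j+1}$ is the union of $T_s$ and the paths in $T$ from these points to $\rho$.

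The vertex $z=Y_{\theta_{j+1}}$ is a symmetric function of these points. The event $\theta_{j+1}<\theta_j$ requires that $z\notin T_s$, and that the path from $v_{j+1}$ be the only one of the $j+1-s$ paths to contain $z$. At most one index can be the only one. Therefore
\[
\E[\,p(x,T_j)\mid\cF_s]\le\frac1{j+1-s},\qquad\text{and so}\qquad \E\Big[\sum_{j=s}^{m-1}p(x,T_j)\,\Big|\,\cF_s\Big]\le a.
\]

Apply Lemma~\ref{lem:tail} to the partial sums of $p(x,T_j)$, whose terms are at most $1\le a$. Except with probability $2^{-r}$, we get $\sum_{j<m}p(x,T_j)\le3ar$. On this event, monotonicity of $q$ and \eqref{eq:pq} give
\[
(k+1)\,q(x,T_k)\le\sum_{j\le k}q(x,T_j)\le2^8\cdot3ar=Q.
\]
A union bound over $x$ completes the proof.
\end{proof}

\subsubsection*{A batch has small components}

\begin{lemma}\label{lem:batch}
Let $A\ni\rho$ and $\kappa>0$ satisfy $\max_xq(x,A)\le\kappa$. Take $b\le1/(20\kappa r)$ independent walks from uniform points. Join two of them when their sets $R_A$ intersect. With probability at least $1-2b2^{-r}$, every component has at most $r$ walks.
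\end{lemma}

\begin{proof}
For $S\subseteq V$, let $\capa(S)=\P(R_A(X)\cap S\ne\emptyset)$, where $X$ starts at a uniform point. This function is monotone and subadditive. If $Y$ starts at $x$, then $\E\,\capa(R_A(Y))=q(x,A)\le\kappa$. In particular $\capa(\{x\})\le\kappa$ for $x\notin A$.

Take a walk $Y$ of the batch. Let $S_t$ be the value of $\capa$ on the part of $R_A(Y)$ visited up to time $t$. By subadditivity and the Markov property, Lemma~\ref{lem:tail} applies with $\kappa$ in place of $a$. Call $Y$ \emph{light} if $\capa(R_A(Y))\le3\kappa r$. Then all $b$ walks are light, except with probability $b2^{-r}$.

Fix a tree on $r+1$ of the walks. We claim that, with probability at most $(3\kappa r)^r$, all these walks are light and all edges of the tree are present. Indeed, condition on all the walks except a leaf. If its neighbor is light, the leaf is joined to it with probability at most $3\kappa r$. Remove the leaf and repeat.

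By Cayley's formula, the number of such trees containing a given walk is
\[
\binom{b-1}{r}(r+1)^{r-1}\le b^r\,\frac{(r+1)^r}{r!}=b^r\prod_{i=1}^r\Big(1+\frac1i\Big)^i\le(eb)^r.
\]
So the probability that all walks are light and some component has more than $r$ walks is at most $b\,(3e\kappa rb)^r\le b\,(3e/20)^r\le b2^{-r}$.
\end{proof}

\subsubsection*{Completing the proof}

Put $D=20Qr$. Once $k$ walks have been processed, let the next batch consist of $\max\{1,\lfloor(k+1)/D\rfloor\}$ walks, stopping at $X^m$. Each full batch multiplies $k+1$ by at least $1+1/(2D)$. Hence there are $O(D\log(m+1))$ batches.

We discard four events.
\begin{itemize}
\item The conclusion of Lemma~\ref{lem:meet} fails. This has probability at most $n2^{-r}$.
\item That conclusion holds, but some batch has a component of more than $r$ walks, for $A=T_k$. The bound on $\max_xq(x,T_k)$ is $\cF_k$-measurable, and the batch is independent of $\cF_k$. So Lemma~\ref{lem:batch} applies conditionally, with $\kappa=Q/(k+1)$, to each batch of more than one walk. The total probability is at most $2m2^{-r}$.
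\item Some walk is longer than $H=2\tau r$. From any state, a walk survives $2\tau$ steps with probability at most $1/2$. So this has probability at most $(m+n)2^{-r}$.
\item The points $v_1,\dots,v_m$ do not cover $V$. This has probability at most $ne^{-r}$.
\end{itemize}
These probabilities sum to at most $6m2^{-r}$. Outside the four events, $T=T_m$.

The circuit handles a batch as follows. It computes the sets $R_j=R_{T_k}(X^j)$, their intersection graph and its components. It ranks the walks of each component by their indices. It then runs $r$ stages. In stage $s$, all walks of rank $s$ are stopped on hitting the current tree, loop-erased, and added to the tree.

Apart from its endpoint, the branch of $X^j$ lies in $R_j$. It depends on the earlier branches of the batch only through their intersections with $R_j$. Sets $R_j$ from different components are disjoint. By induction on $s$, the circuit therefore computes the same branches as the sequential algorithm.

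Finally, loop erasure is computed in $\NC$. Map each vertex of the stopped walk, other than its endpoint, to the vertex that follows its last visit. The loop erasure is the orbit of the starting point under this map, which is found by transitive closure. So each stage has depth polylogarithmic in $n\tau r$, and there are $O(rD\log(m+1))$ stages in all. \qed

\subsection{Proof of Theorem~\ref{thm:arb}}\label{app:arb}

We first identify the law of the loops and tails given $(\mathbf v,T)$. The pair $(\mathbf v,T)$ determines all the branches. Order $V$ by the index of the branch that adds a vertex, and within a branch by the direction of travel. Let $A_v$ consist of $\rho$ and the vertices before $v$ in this order. These sets are computed from $(\mathbf v,T)$ in $\NC$.

Let the $j$th branch be $(u_0,\dots,u_k)$, where $u_0=v_j$ and $u_k\in T_{j-1}$; possibly $k=0$. Cut $X^j$ at its first visit to $T_{j-1}$, and at its last visit to each of $u_0,\dots,u_{k-1}$ before that time. This writes it as a concatenation
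\begin{equation}\label{eq:decomp}
X^j=\ell_{u_0}\cdot(u_0u_1)\cdot\ell_{u_1}\cdots\ell_{u_{k-1}}\cdot(u_{k-1}u_k)\cdot\zeta_j .
\end{equation}
Here $\ell_v$ is a closed walk at $v$ that avoids $A_v$, and $\zeta_j$ is a walk from $u_k$ to $\rho$. Conversely, every choice of such loops and tails gives, through \eqref{eq:decomp}, a family of walks with tree $T$ and with these loops and tails.

The probability of a walk is the product of its transition probabilities, which we call its weight. So the loops and tails are independent given $(\mathbf v,T)$, and the law of each is proportional to its weight.

Each of them is a Markov chain. For $\zeta_j$ this is the chain $P$. For $\ell_v$, let $h(u)$ be the probability that a walk from $u$ hits $v$ before $A_v$, with $h(v)=1$. Start at $v$, and move from $u$ to $u'$ with probability $P(u,u')h(u')/h(u)$. These probabilities sum to one when $u\ne v$ and $h(u)>0$. At $v$, use the remaining probability to move to an absorbing blank state. The factors $h$ telescope, so each closed walk avoiding $A_v$ is produced with probability proportional to its weight. The function $h$ solves a nonsingular linear system, and is computed in $\NC$.

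Now take the least $r$ with $12nr2^{-r}\le(\eps/5)^2$. We check that each line of Algorithm~\ref{alg:general} has error at most $\eps/5$.
\begin{itemize}
\item Line 1 is Lemma~\ref{lem:attach}(b) for the starting points, followed by Lemma~\ref{lem:attach}(c) for the walks.
\item On the event of Theorem~\ref{thm:wilson}, the tree is computed from $\mathbf X$ in $\NC$. So are the cutting times in \eqref{eq:decomp}. Lemma~\ref{lem:attach}(a) gives line 2.
\item On the same event, $\mathbf L$ contains every loop and tail in full. Then $\mathbf X$ is computed from $(\mathbf v,T,\mathbf L)$ by concatenation. Lemma~\ref{lem:attach}(a) gives line 3.
\item Line 4 is Lemma~\ref{lem:attach}(c), applied to the chains just described.
\item Line 5 is Lemma~\ref{lem:attach}(b), since $\mathbf v$ is independent of $T$.
\end{itemize}
All these circuits are explicit, and can be written down in polynomial time. \qed

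\section{Proofs for the dimer model}\label{app:dimer}

\subsection{Reduction to the setting of Section~\ref{sec:setting}}\label{app:normal}

Delete the edges that lie in no perfect matching. The state is a tensor product over the remaining components, so we treat them in parallel and divide $\eps$ by their number. A component with one edge is trivial. In any other component, all degrees are at least $2$.

Let $b$ be a black vertex with edges $e_1,\dots,e_d$ in cyclic order. Replace it by a path with $d$ black vertices, separated by $d-1$ new white vertices, and attach $e_i$ to the $i$th black vertex. Give the new edges weight one. A perfect matching uses exactly one $e_i$, and this determines its edges on the path. So the perfect matchings of the two graphs are in weight-preserving bijection, computed in $\NC$ in both directions. By \eqref{eq:convert}, it suffices to treat the graph obtained by doing this at every black vertex.

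That graph is simple, planar and connected, and has at least four vertices. Its black degrees are $2$ or $3$, and each of its edges lies in a perfect matching. It is $2$-connected: a cut vertex would leave a component of even size, and the edges from the cut vertex to that component would lie in no perfect matching. In a connected bipartite graph with every edge in a perfect matching, deleting any one black and any one white vertex leaves a graph with a perfect matching \cite[Theorem 4.1.1]{LP}. Finally, take for $b_0$ an end of one of the new paths, and choose a face incident to it as the outer face.

\subsection{From arborescences to matchings}

In this subsection and the next, we assume that $g$ has no zeros.

\begin{lemma}\label{lem:corner}
Each bounded face of $G^+$ contains exactly one special corner, and the outer face contains none.
\end{lemma}

\begin{proof}
A bounded face is bounded by a cycle, say of length $2k$. Suppose that it has $s$ special corners. We compute the product of the signs of $\varphi$ along the cycle in two ways. Each value $g(w)$ appears twice, so the product is $(-1)^{k+1}$ by \eqref{eq:kast}. At a black corner, the two signs agree exactly when the corner is special, so the product is also $(-1)^{k-s}$. Hence $s$ is odd.

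Let $B_3$ be the number of black vertices of degree $3$ in $G^+$, which is the total number of special corners. The graph $G^+$ has $2|B|+1$ vertices and $2|B|+B_3$ edges. By Euler's formula it has $B_3$ bounded faces. Each contains at least one special corner, and the claim follows.
\end{proof}

In particular, every minor edge borders a bounded face, so $b_0w_0$ is major.

A \emph{selection} is a subgraph $S$ of $G^+$ obtained by deleting one minor edge at each black vertex of degree $3$. Choose it at random, keeping $e_i$ with probability $|\varphi(e_i)/\varphi(e_3)|$, independently at each such vertex. From each bounded face, draw an arrow across the edge deleted at its special corner. The arrows are independent steps of the chain $P$. By planar duality, $S$ is a spanning tree of $G^+$ exactly when the arrows form an arborescence.

\begin{lemma}\label{lem:select}
A selection contains a perfect matching of $G$ if and only if it is a spanning tree of $G^+$, and the matching is then unique. For a random selection conditioned to be a tree, this matching has law proportional to $\prod_{e\in M}\nu_e$.
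\end{lemma}

\begin{proof}
Every black vertex has degree $2$ in $S$. If $S$ is a tree, root it at $w_0$ and match each black vertex to its only child. This is a perfect matching of $G$. It is unique because $S$ has no cycle.

If $S$ is not a tree, then it contains a cycle $C$, since it has $2|B|$ edges and $2|B|+1$ vertices. Let $C$ have length $2k$ and enclose $l$ vertices. The two edges of $S$ at a black vertex have opposite signs of $\varphi$. So the sign product along $C$ is $(-1)^k$, and \eqref{eq:kast} shows that $l$ is odd. A perfect matching of $G$ inside $S$ would match the $k$ black vertices of $C$ along $C$, using all $k$ of its white vertices. It would then match the $l$ enclosed vertices among themselves, which is impossible.

Now fix a perfect matching $M$ of $G$, and let $M_b$ be its edge at $b$. Let $\varphi_b$ be the largest value of $|\varphi|$ at $b$. The probability that $S$ contains $M_b$ is $|\varphi(M_b)|/\varphi_b$. This equals one when $M_b$ is major or $b$ has degree $2$. Hence
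\[
\P(M\subseteq S)=\prod_{b\in B}\frac{|\varphi(M_b)|}{\varphi_b}=\frac{\prod_{w\in W}|g(w)|}{\prod_{b\in B}\varphi_b}\,\prod_{e\in M}\nu_e .
\]
These events are disjoint, and their union is the event that $S$ is a tree.
\end{proof}

Since $G$ has a perfect matching, $P$ has an arborescence of positive weight. So the chain is absorbed almost surely.

\subsection{The absorption time}

Regard $g$ as a function of the weights, and let
\[
\Lambda=\max_{w'\in W,\ e\in E}\Big|\frac{\partial\log|g(w')|}{\partial\log\nu_e}\Big| .
\]
Differentiating \eqref{eq:g} gives, for $e=bw$,
\begin{equation}\label{eq:deriv}
\frac{\partial\log|g(w')|}{\partial\log\nu_e}=-\frac{K^{-1}(w',b)\,\varphi(e)}{g(w')}.
\end{equation}

\begin{lemma}\label{lem:green}
From every face, the expected absorption time of $P$ is at most $|E|^2(1+2\Lambda)$.
\end{lemma}

\begin{proof}
Fix a bounded face $F_*$. Let $u(F)$ be the expected number of visits to $F_*$ starting from $F$. Then $u$ vanishes on the outer face, and $(I-P)u=\one_{F_*}$ on the bounded faces. Orient each edge of $G^+$ from black to white. Let $\nabla u(e)$ be the value of $u$ on the left of $e$ minus its value on the right. The numbers $\nabla u(e)$ sum to zero at every vertex.

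On the edges at a black vertex $b$ of degree $2$, we therefore have $\nabla u=f(b)\varphi$ for some number $f(b)$. At a black vertex of degree $3$, we can write
\[
\nabla u=f(b)\,\varphi+\lambda_b\,(\one_{e_1}-\one_{e_2}),
\]
because these two vectors span the vectors with zero sum. Let $F$ be the face containing the special corner at $b$. It lies to the left of one minor edge and to the right of the other. Hence
\[
(I-P)u(F)=\pm\frac{|\varphi(e_2)|\,\nabla u(e_1)-|\varphi(e_1)|\,\nabla u(e_2)}{|\varphi(e_3)|}=\pm\lambda_b,
\]
where we used that $\varphi(e_1)$ and $\varphi(e_2)$ have the same sign. So $\lambda_b=0$, except at the special corner of $F_*$, where it equals some $\lambda\in\{\pm1\}$. Let $w_1,w_2\in W$ be the white ends of the minor edges at that corner.

Summing $\nabla u$ over the edges at $w\in W$ gives
\[
g(w)\sum_{b}f(b)K(b,w)=-\lambda\,(\one_{w=w_1}-\one_{w=w_2}).
\]
Therefore
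\[
f(b)=-\lambda\Big(\frac{K^{-1}(w_1,b)}{g(w_1)}-\frac{K^{-1}(w_2,b)}{g(w_2)}\Big).
\]
By \eqref{eq:deriv}, $|f(b)\varphi(e)|\le2\Lambda$ for every edge $e$ of $G$ at $b$. Thus $|\nabla u(e)|\le1+2\Lambda$ for all $e\in E$.

There are at most $|E|$ bounded faces. Following a path of faces from $F$ to the outer face gives $u(F)\le|E|(1+2\Lambda)$. Summing over $F_*$ proves the lemma.
\end{proof}

\subsection{Perturbing the weights}

\begin{lemma}\label{lem:smooth}
Let $\alpha=\eps/(2|E|)$ and $R=6|E|^2$. Multiply each $\nu_e$ by an independent uniform element $z_e$ of $\{1+i\alpha/R:0\le i<R\}$. This moves the dimer state by at most $\eps/2$ in norm. With probability at least $1/2$, the new weights satisfy $g(w)\ne0$ for all $w$, and $\Lambda\le1+2R/\alpha$.
\end{lemma}

\begin{proof}
The weight of each matching is multiplied by a factor in $[1,e^{\alpha|E|}]$. So each normalized amplitude is multiplied by a factor in $[e^{-\eps/4},e^{\eps/4}]$, which gives the first claim.

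By Cramer's rule, $g(w)=\pm D_w/\det K$, where $D_w$ is the minor of $K$ without row $b_0$ and column $w$. As a polynomial in $(z_e)$, it has one monomial for each perfect matching of $G-b_0-w$. So it is nonzero, has degree less than $|B|$, and is affine in each variable. By the Schwartz--Zippel lemma, it vanishes with probability at most $|B|/R$.

Fix $w$ and $e$, and condition on all multipliers except $z_e$. If $D_w$ depends on $z_e$, it has a single root $z_*$. Its logarithmic derivative with respect to $\log\nu_e$ is then $z_e/(z_e-z_*)$. Since $z_e\le2$, this exceeds $2R/\alpha$ in absolute value only if $|z_e-z_*|<\alpha/R$. That event has probability at most $2/R$. The corresponding derivative of $\log|\det K|$ is the probability that $e$ is in the matching, so it lies in $[0,1]$.

A union bound gives failure probability at most $|W|(|B|+2|E|)/R\le1/2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:dimer}}

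The conclusion of Lemma~\ref{lem:smooth} can be tested in polynomial time, using \eqref{eq:deriv}. We repeat the perturbation until it holds, which takes at most two trials on average. The resulting chain $P$ has rational entries of polynomial bit length. By Lemma~\ref{lem:green}, its expected absorption time is $\poly(N)$. So Theorem~\ref{thm:arb} prepares $\ket T$ with error $\eps/4$.

Let $S$ be the random selection conditioned to be a tree, let $T$ be its arborescence, and let $M$ be its matching. Both $T$ and $M$ are computed from $S$ in $\NC$.

Given $T$, the choices that define $S$ are independent. The choice at a face is determined, unless both of its possible arrows lead to the same face, in which case it keeps its original law. Given $M$, the choices are also independent, since by Lemma~\ref{lem:select} the conditioning is just $M\subseteq S$. The choice at $b$ is determined if $M_b$ is minor, and keeps its original law if $M_b$ is major.

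By Lemma~\ref{lem:attach}(a,b) and \eqref{eq:convert}, we can convert $\ket T$ into $\ket S$, and then into $\ket M$, with total error $\eps/4$. By Lemma~\ref{lem:select}, $\ket M$ is the dimer state for the perturbed weights. It is within $\eps/2$ of the target. \qed

\section{Proof of Theorem~\ref{thm:ising}}\label{app:ising}

We may assume that $\Gamma$ is connected, loopless and has an edge. Fix a plane drawing, and put
\[
s_e=\tanh2J_e=\frac{1-y_e^2}{1+y_e^2},\qquad c_e=\frac1{\cosh2J_e}=\frac{2y_e}{1+y_e^2}.
\]
These numbers are rational, and $s_e^2+c_e^2=1$.

\paragraph{The dimer graph.} Each edge $e$ of $\Gamma$ has four \emph{flags}, one for each choice of an end and a side of $e$. Let $G$ have the flags as vertices. Join two flags of $e$ by an edge of weight $s_e$ if they are on the same side, and of weight $c_e$ if they are at the same end. For each corner of $\Gamma$, join the two flags that border it by a \emph{corner edge} of weight one.

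The corner edges form a perfect matching. The multigraph $G$ is connected and planar. Its faces correspond to the edges, vertices and faces of $\Gamma$, and all have even length, so $G$ is bipartite. Let $M$ be its random perfect matching. Theorem~\ref{thm:dimer} prepares $\ket M$. We now apply \eqref{eq:convert} four times.

\paragraph{Step 1: from $M$ to $(\xi,\eta)$.} Give a corner the sign $+1$ if its corner edge is in $M$, and $-1$ otherwise. An even number of the flags of each $e$ are covered by corner edges. So the four signs around $e$ have product $+1$.

View each corner as an edge joining its vertex to its face. These edges form a quadrangulation of the sphere, with one quadrilateral for each $e$. Hence there are unique functions $\xi$ on $U$ and $\chi$ on the faces, with values $\pm1$ and with $\chi=1$ on the outer face, such that a corner with vertex $v$ and face $F$ has sign $\xi_v\chi_F$.

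Let $\eta$ be the set of edges whose two sides have different values of $\chi$. The map $\chi\mapsto\eta$ is a bijection onto the even subgraphs of $\Gamma$. Let $\Delta$ be the set of edges whose two ends have different values of $\xi$. Given $(\xi,\eta)$, the matching is completed separately on the flags of each $e$:
\begin{center}
\begin{tabular}{lll}
Case & Flags not covered by corner edges & Total weight\\ \hline
$e\notin\Delta$, $e\notin\eta$ & none, or all four & $1$, or $s_e^2+c_e^2=1$\\
$e\notin\Delta$, $e\in\eta$ & the two on one side & $s_e$\\
$e\in\Delta$, $e\notin\eta$ & the two at one end & $c_e$\\
$e\in\Delta$, $e\in\eta$ & two non-adjacent flags & $0$
\end{tabular}
\end{center}
Therefore
\[
\P(\xi,\eta)\propto\prod_{e\in\Delta}c_e\prod_{e\in\eta}s_e\cdot\one\{\eta\text{ is even},\ \eta\cap\Delta=\emptyset\}.
\]
The pair $(\xi,\eta)$ is computed from $M$ in $\NC$, by multiplying signs along fixed paths. Given $(\xi,\eta)$, the matching is determined up to independent binary choices, with probabilities $s_e^2$ and $c_e^2$, at the edges $e$ with four uncovered flags. So each of $M$ and $(\xi,\eta)$ can be attached to the other.

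\paragraph{Step 2: from $(\xi,\eta)$ to $(\xi,\omega)$.} Form $\omega$ by adding to $\eta$ each edge $e\notin\Delta\cup\eta$, independently with probability $s_e$. The joint law is
\[
\P(\xi,\eta,\omega)\propto\prod_{e\in\Delta}c_e\prod_{e\in\omega}s_e\prod_{e\notin\Delta\cup\omega}(1-s_e)\cdot\one\{\eta\text{ is even},\ \eta\subseteq\omega\subseteq E\setminus\Delta\}.
\]
Given $(\xi,\omega)$, the set $\eta$ is thus a uniform even subgraph of $\omega$. To attach it, compute a spanning forest of $\omega$ and attach a uniform bit for each edge of $\omega$ outside the forest. The forest edges of $\eta$ are then determined by parity, in $\NC$. So both attachments are available.

\paragraph{Step 3: from $(\xi,\omega)$ to $(\xi,\sigma)$.} Let $k(\omega)$ be the number of components of $(U,\omega)$. Attach $\sigma$ by giving each component an independent uniform spin. There are $2^{|\omega|-|U|+k(\omega)}$ even subgraphs of $\omega$, and $2^{k(\omega)}$ choices of $\sigma$. Hence
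\[
\P(\xi,\omega,\sigma)\propto\prod_{e\in\Delta}c_e\prod_{e=uv\in\omega}2s_e\one\{\sigma_u=\sigma_v\}\prod_{e\notin\Delta\cup\omega}(1-s_e)\cdot\one\{\omega\cap\Delta=\emptyset\}.
\]
Given $(\xi,\sigma)$, the edges of $\omega$ are independent. An edge $uv\notin\Delta$ with $\sigma_u=\sigma_v$ is present with probability $2s_e/(1+s_e)$, and all other edges are absent. So $\omega$ can be erased.

\paragraph{Step 4: from $(\xi,\sigma)$ to two Ising configurations.} Sum over $\omega$, and use the identity $1+s_e\sigma_u\sigma_v=c_e\exp(2J_e\sigma_u\sigma_v)$. This gives
\[
\P(\xi,\sigma)\propto\prod_{e\in\Delta}c_e\prod_{e=uv\notin\Delta}(1+s_e\sigma_u\sigma_v)\propto\exp\Big(\sum_{e=uv}J_e\,\sigma_u\sigma_v\,(1+\xi_u\xi_v)\Big).
\]
Put $\sigma'_v=\xi_v\sigma_v$. The exponent becomes $\sum_{e=uv}J_e(\sigma_u\sigma_v+\sigma'_u\sigma'_v)$, so $\sigma$ and $\sigma'$ are independent Ising configurations. One layer of CNOT gates maps $\ket{\xi,\sigma}$ to $\ket{\sigma',\sigma}=\ket{\mathrm{Is}_{\Gamma,J}}\otimes\ket{\mathrm{Is}_{\Gamma,J}}$.

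Each attachment above is an instance of Lemma~\ref{lem:attach}(a,b), and there is a bounded number of them. Running each of them, and the circuit of Theorem~\ref{thm:dimer}, with error a small constant times $\eps$ completes the proof. \qed

\end{document}
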